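\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\claimdone}{\hfill$\blacksquare$\par\smallskip}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathfrak L}
\renewcommand{\setminus}{\smallsetminus}

\title{Colors of Structures without Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We determine which NIP structures homogeneous in a finite relational language have finite big Ramsey degrees. They are exactly those which carry no infinite tree of definable sets, or equivalently those of finite thorn-rank. Each of them is bi-embeddable with a structure interpretable in the rational order, and its $n$-element substructures have big Ramsey degree at most $n^{O(n)}$.
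\end{abstract}

\maketitle

\section{Big Ramsey degrees}

\noindent
Chodounský, Eskew and Weinert~\cite{CEW} found finite substructures of infinite big Ramsey degree in the homogeneous pseudotrees and in the generic $C$-relations. These examples contain nothing random. Like the rational order, whose big Ramsey degrees are finite, they have only polynomially many types over finite sets. We will show that among all finitely homogeneous structures of this kind, a tree is the only possible cause of an infinite big Ramsey degree.

Write $\binom BA$ for the set of copies of $A$ in $B$. The \emph{big Ramsey degree} $\mathrm d(B:A)$ is the least $\ell$ such that every finite coloring of $\binom BA$ takes at most $\ell$ values on $\binom CA$ for some $C\in\binom BB$. It is $\infty$ if there is no such $\ell$. See~\cite{HZ} for a survey.

A countably infinite structure is \emph{finitely homogeneous} if it is homogeneous in a finite relational language. An $\omega$-categorical structure $M$ has \emph{polynomial type growth} if the number of $1$-types over a finite set $A\subseteq M$ is bounded by a polynomial in $|A|$. This implies NIP, and for finitely homogeneous structures it is equivalent to NIP by the Sauer--Shelah lemma.

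A \emph{fan} is a uniformly definable family of subsets of some $M^k$ such that each tuple lies in only finitely many of its members. Parameters are always allowed in definitions. The classes of a definable equivalence relation are the typical example. A \emph{definable tree} is a family $(X_s)_{s\in\omega^{<\omega}}$ of nonempty definable sets such that, for each $s$, the sets $X_{s^\frown i}$ are contained in $X_s$ and are distinct members of one fan. The homogeneous pseudotrees have a definable tree: inside any cone pick a node $b$, split the cone according to the value of $x\wedge b$, and repeat.

\begin{theorem}\label{thm:main}
For a finitely homogeneous NIP structure $M$ the following are equivalent.
\begin{enumerate}
\item $M$ has finite big Ramsey degrees.
\item $M$ has no definable tree.
\item $M$ has finite thorn-rank.
\item $M$ is bi-embeddable with a structure interpretable in $(\Q,<)$.
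\end{enumerate}
\end{theorem}

The main work is the upper bound, which needs no assumption on the language.

\begin{theorem}\label{thm:upper}
Let $M$ be a countable $\omega$-categorical structure of finite thorn-rank and polynomial type growth. There is a constant $c$ such that $\mathrm d(M:A)\leq (2n)^{cn}$ for every $n$-element substructure $A$.
\end{theorem}

In the NIP setting, finite big Ramsey degrees were known for particular families. These include the rationals~\cite{Devlin}, colored rationals and the dense local order~\cite{LNS}, ultrametric spaces with finitely many distances~\cite{NVT}, the generic permutation~\cite{Masulovic}, and the ordered structures treated in~\cite{CDP}. Chains in the binary pseudotree also have finite degrees~\cite{CDW}. Theorem~\ref{thm:upper} allows relations of any arity and nontrivial algebraic closure, and it assumes no description of the structure.

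The model theory we use goes back to~\cite{CHL} and to Lachlan~\cite{Lachlan}, who interpreted the stable finitely homogeneous structures in dense linear orders. Simon~\cite{rankone} classified the primitive NIP structures of rank one. Onshuus and Simon~\cite{OS} proved finiteness of rank and a coordinatization theorem for rosy finitely homogeneous NIP structures. Sections~\ref{sec:arcs}--\ref{sec:lines} owe much to these two papers. The rigidity and independence of orders, their gluing into lines and circles, and the local finiteness in Lemma~\ref{lem:atoms} are variants of results in~\cite{rankone}. Lemmas~\ref{lem:germ} and~\ref{lem:descent} have close relatives in~\cite{OS}. We prove all of these in the form we need. What we add is a way to turn this geometry into a Ramsey theorem (Section~\ref{sec:grid}) and a coloring which works on an arbitrary definable tree (Section~\ref{sec:osc}).

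\section{The rank}

\noindent
Let $M$ be a countably infinite $\omega$-categorical structure with automorphism group $G$. We work in $M^{\mathrm{eq}}$ and call its elements \emph{imaginaries}. Any object with an open stabilizer in $G$, such as a definable set, is identified with an imaginary having the same stabilizer.

A \emph{closed set} is the algebraic closure of finitely many imaginaries. It has finitely many elements in each sort. We write $A\vee B=\acl(A\cup B)$ and $C\vee a=\acl(C\cup\{a\})$. For closed $C$, the pointwise stabilizer $G_C$ fixes exactly the imaginaries in $C$ and has finitely many orbits on each sort. These orbits are definable, and we call them \emph{types over $C$}. As $a$ ranges over one sort, the number of types over $C\vee a$ in a given sort stays bounded. If $M$ has polynomial type growth, then in each sort the number of types over a finite $A\subseteq M$ is polynomial in $|A|$.

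\begin{definition}
Let $S$ be an arbitrary subset of a sort. Put $\rk S\geq0$ if $S\neq\emptyset$. Put $\rk S\geq\alpha+1$ if some fan has infinitely many members $Y$ with $\rk(S\cap Y)\geq\alpha$, and extend this continuously to limit ordinals.
\end{definition}

Induction gives $\rk(S\cup T)=\max(\rk S,\rk T)$. A definable tree exists if and only if some $M^k$ has rank $\infty$. On definable sets $\rk$ is the thorn-rank~\cite{Onshuus}; see~\cite[Section~2.4]{rankone}. We write $\rk(a/C)$ for the rank of the type of $a$ over $C$, and we measure closed sets by their generators.

Suppose that $\rk M$ is finite. Then all ranks are finite and
\[\rk(ab/C)=\rk(a/C\vee b)+\rk(b/C).\]
We say that $A$ and $B$ are \emph{independent over $C$}, written $A\perp_C B$, if $\rk(A/C\vee B)=\rk(A/C)$. This relation is symmetric, monotone and transitive. We will use the following standard properties freely (see the same reference).
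\begin{itemize}
\item Every $A$ has a $G_C$-conjugate independent from a given $B$ over $C$.
\item If $A\perp_C B$, then $(C\vee A)\cap(C\vee B)=C$.
\item If $\rk(a/C)=1$ and $C\subseteq D$, then $a\perp_C D$ if and only if $a\notin D$. Moreover $w\in(D\vee a)\setminus D$ implies $a\in D\vee w$.
\item If $a\notin C$, there are $D\supseteq C$ with $a\perp_C D$ and $y\in D\vee a$ with $\rk(y/D)=1$.
\end{itemize}
For the last item, take a fan witnessing the rank of $a$ over $C$. Let $D$ contain its parameters and let $y$ be a suitable member.

We need one deep theorem on NIP structures.

\begin{fact}[Simon~\cite{linear}]\label{fact:simon}
Let $M$ be $\omega$-categorical and NIP, and let $X$ be a definable set. Suppose there are formulas $\varphi_1,\dots,\varphi_m$ such that for every $k$ there are parameters $b_{i,j}$ $(j<k)$ and elements $x_\eta\in X$ $(\eta\in k^m)$ satisfying
\[\varphi_i(x_\eta,b_{i,j})\iff\eta(i)<j.\]
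Then some definable $X_0\subseteq X$ carries $m$ definable linear quasi-orders such that every finite set with $m$ linear orders embeds into $X_0$.
\end{fact}

The hypothesis says that $X$ has op-dimension at least $m$. The theorem is usually quoted for the formula $x=x$. We name the parameters of $X$ and take $X$ as the sort of $x$.

\medskip
\emph{In Sections~\ref{sec:arcs}--\ref{sec:grid}, $M$ has finite rank and polynomial type growth. The letters $C,D,E$ denote closed sets.}

\section{Arcs}\label{sec:arcs}

\noindent
Let $L$ be a type of rank one over $C$ with a $G_C$-invariant linear order. It has no endpoints. It is also dense, since otherwise every element would have a successor and there would be infinitely many types of pairs. We call its Dedekind completion $I\cong\mathbb R$ an \emph{arc over $C$}, and we call $L$ the \emph{skeleton} of $I$. An action is \emph{minimal} if all its orbits are dense.

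\begin{lemma}\label{lem:minimal}
Let $I$ be an arc over $C$ and let $D\supseteq C$. Then $G_D$ has finitely many fixed points in $I$, and none if $D=C$. Each complementary interval is an arc over $D$ on which $G_D$ acts minimally.
\end{lemma}
\begin{proof}
Fixed points are $D$-definable cuts of $L$, which gives the first assertion. Let $J$ be a complementary interval and suppose that $F\subsetneq J$ is nonempty, closed and invariant. Let $U$ be a component of $J\setminus F$. One of its endpoints lies in $J$ and so has an infinite orbit. Hence $U\notin D$. For every $u\in U\cap L$ we have $U\in D\vee u$, and therefore $u\in D\vee U$. This is impossible because $U\cap L$ is infinite. So the action on $J$ is minimal, and $J$ is the completion of the type over $D$ of any $u\in J\cap L$.
\end{proof}

The following observation will be used often.
\begin{equation}\label{eq:avoid}
\parbox{.85\textwidth}{If $D\supseteq C$ and $w_1,\dots,w_k\notin D$, then every interval of $I$ contains some $u\in L$ with $w_1,\dots,w_k\notin D\vee u$.}
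\end{equation}
Indeed, any $u\notin D\vee w_1\vee\dots\vee w_k$ will do.

A map between intervals of arcs is \emph{definable} if it is equivariant under some $G_E$. Such a homeomorphism is determined by a definable relation between the skeletons, so it is an imaginary.

\begin{lemma}\label{lem:rigid}
Let $I,I'$ be arcs over $C$. Every definable homeomorphism $h\colon J\to J'$ between open subintervals extends to a $G_C$-equivariant homeomorphism $I\to I'$. If $I=I'$, then $h$ is the identity.
\end{lemma}
\begin{proof}
After reversing $I'$ if necessary, $h$ is increasing. Let $L,L'$ be the skeletons.

Two increasing definable homeomorphisms $h_1,h_2$ which agree at a point $t$ agree on their common domain. Suppose for instance that $u\in L$, $u>t$ and $h_1(u)<h_2(u)$. Then the iterates of $u$ under $h_2^{-1}h_1$ are infinitely many points fixed by a single $G_D$, contrary to Lemma~\ref{lem:minimal}. The other cases are symmetric.

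\begin{claim*}
$h(u)\in C\vee u$ for every $u\in J\cap L$.
\end{claim*}
Choose $N$ such that for any two conjugates $h_1,h_2$ of $h$, the stabilizer of $C\vee u\vee h_1\vee h_2$ fixes at most $N$ points of $I$. Suppose that $h(u)\notin C\vee u$. By~\eqref{eq:avoid} we can pick $u=u_0<\dots<u_N$ in $J\cap L$ and $v_0,\dots,v_{N+1}$ in $J'\cap L'$ with $v_i<h(u_i)<v_{i+1}$, so that $h(u)\notin D=C\vee\bar u\vee\bar v$. Some $G_D$-conjugate $h'$ of $h$ has $h'(u)\neq h(u)$, and it satisfies the same inequalities. By symmetry assume $h(u)<h'(u)$. The increasing map $k=h^{-1}h'$ is defined on $[u_0,u_N]$ and satisfies $k(u)>u$ and $k(u_i)<u_{i+1}$ for $i<N$. Hence $u<k(u)<\dots<k^N(u)$ are all defined, contrary to the choice of $N$.
\claimdone

Let $H$ be the union of all increasing definable homeomorphisms between open intervals of $I$ and $I'$ which extend $h$. For any $u\in J\cap L$, it is also the union of all those which send $u$ to $h(u)$. Thus $H$ is a homeomorphism between intervals, and $H\in C\vee u$ for every such $u$. By~\eqref{eq:avoid}, $H\in C$. Its domain and range are then invariant intervals, so they are $I$ and $I'$.

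Finally, consider an equivariant homeomorphism of $I$ onto itself. It is not decreasing, since its unique fixed point would be fixed by $G_C$. The iterates of each $u\in L$ lie in $C\vee u$, so there are finitely many of them. Hence the map is the identity.
\end{proof}

Glue all arcs, over all closed sets, along all definable homeomorphisms between open intervals. Call the resulting space $\LL$. The group $G$ acts on it by homeomorphisms. By Lemma~\ref{lem:rigid}, each arc is an open subset of $\LL$, and \emph{two arcs over the same closed set are equal or disjoint}.

A \emph{position} is an element of $\LL$ with open stabilizer, that is, one represented by a definable cut. We regard positions as imaginaries. The other elements of $\LL$ belong to no closed set. If $t$ lies in an arc over $C$ and $t\notin D\supseteq C$, then $t$ lies in an arc over $D$. Cutting at elements provided by~\eqref{eq:avoid}, we obtain the following.
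\begin{equation}\label{eq:separate}
\parbox{.85\textwidth}{Finitely many distinct elements of $\LL$, each in an arc over $C$, lie in pairwise disjoint arcs over some $D\supseteq C$.}
\end{equation}
A \emph{box} is a product of open intervals.

\begin{lemma}\label{lem:product}
If $I_1,\dots,I_n$ are pairwise disjoint arcs over $C$, then $G_C$ acts minimally on $I_1\times\dots\times I_n$.
\end{lemma}
\begin{proof}
We use induction on $n$. Suppose that a nonempty closed invariant set $F$ misses a box $B_0\times U$, where $U\subseteq I_n$. For a box $B$ in the first $n-1$ factors and $u\in I_n$, put
\[\gamma(B,u)=\inf\{y>u : F\cap(B\times\{y\})\neq\emptyset\}\in I_n\cup\{\infty\}.\]
Choose $B\subseteq B_0$ and $u\in U$ so that $u$ and the endpoints of the sides of $B$ are skeleton elements, independent over $C$. Call these the \emph{chosen} elements. Suppose that $\gamma=\gamma(B,u)$ is finite.

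Let $a$ be one of the endpoints, and let $D$ be the closure of $C$ and the other chosen elements. Let $J\ni a$ be the arc over $D$ given by Lemma~\ref{lem:minimal}. Varying $a$ gives a monotone $G_D$-equivariant map $f\colon J\to I_n\cup\{\infty\}$. By minimality, $f$ is locally constant either everywhere or nowhere. In the second case $f$ is injective, so its image contains no fixed point of $G_D$ and does not straddle one. The image is then dense in an arc over $D$, and $f$ is a homeomorphism onto that arc. This contradicts the disjointness of the $I_i$. So $f$ is constant and $\gamma\in D$.

The value $\gamma$ also stays the same when $u$ moves in $U$. By~\eqref{eq:avoid}, it lies in the closure of $C$ and the endpoints. Thus we may omit any single chosen element, and $\gamma$ remains algebraic over $C$ and the rest. Independence gives $\gamma\in C$, contrary to Lemma~\ref{lem:minimal}.

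Hence $\gamma=\infty$. The same argument in the downward direction gives a box $B'\subseteq B$ such that $F$ misses $B'\times I_n$. But the projection of $F$ to the first $n-1$ factors is dense by induction.
\end{proof}

\section{Coordinates}

\noindent
Types of rank one need not be ordered, so we also need an unordered analogue of positions. Call $(C,y)$ a \emph{minimal pair} if the type $Y$ of $y$ over $C$ has rank one and each of its definable subsets is finite or cofinite. Then $Y\setminus D$ is a single type over any $D\supseteq C$.

\begin{lemma}\label{lem:double}
Let $(C,y)$ and $(C,y')$ be minimal pairs. If $y,y'\notin D\supseteq C$ are interalgebraic over $D$, then they are interalgebraic over $C$.
\end{lemma}
\begin{proof}
Suppose not. Let $Y,Y'$ be their types over $C$, and let $H\subseteq Y\times Y'$ be the type of $(y,y')$ over $D$. Call two subsets of $Y$, or of $Y'$, \emph{separated} if no element of one is interalgebraic over $C$ with an element of the other.

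Suppose that a finite $A\subseteq M$ defines $k$ pairwise separated nonempty finite subsets of $Y$, and $k'$ such subsets of $Y'$. Put $E=C\vee A$ and take $g\in G_C$ with $gD\perp_C E$. Every $s\in Y\cap E$ lies outside $gD$, so it has a nonempty finite set of $gH$-partners. Each partner is interalgebraic with $s$ over $gD$ and lies outside $C\vee s$. Since $(gD\vee s)\cap E=C\vee s$, the partners lie outside $E$, and separated sets have separated images.

Thus adding a fixed number of parameters to $A$ turns $(k,k')$ into $(k,k+k')$. By symmetry it can also be turned into $(k+k',k')$. Starting from $(1,0)$ and alternating, we get exponentially many disjoint definable sets from linearly many parameters. This contradicts polynomial type growth.
\end{proof}

It follows that if the pairs $(C,y_i)$ are minimal and no two $y_i$ are interalgebraic over $C$, then the $y_i$ are independent over $C$. Indeed, two members of a minimal dependent subset would be interalgebraic over the others.

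Minimal pairs $(C,y)$ and $(C',y')$ are \emph{adjacent} if $y$ and $y'$ lie outside some $D\supseteq C\vee C'$ and are interalgebraic over it. The \emph{germ} of $(C,y)$ is its class in the equivalence relation generated by adjacency. It is an imaginary in $C\vee y$.

\begin{lemma}\label{lem:germ}
The germ of $(C,y)$ is interalgebraic with $y$ over $C$.
\end{lemma}
\begin{proof}
Let $(C_0,y_0),\dots,(C_m,y_m)$ be a chain of adjacent pairs with $C_0=C_m=C$, and let $D_i$ witness the adjacency of the $i$th pair with the next. It suffices to show that $y_0$ and $y_m$ are interalgebraic over $C$.

Call the types of two minimal pairs \emph{parallel} if they have adjacent realizations. A minimal type has only one nonalgebraic extension to each larger closed set, so this is an equivalence relation. All types in our chain have the same parallel class $P$, and $P\in C_i$ for every $i$.

Take a type $Y^*$ over some $C^*$ in this class, with $C^*$ independent over $\acl(P)$ from all the $D_i$ and $y_i$. Then $y_i,y_{i+1}\notin D_i\vee C^*$. By Lemma~\ref{lem:double}, each $y_i$ is interalgebraic over $C_i\vee C^*$ with some $y_i^*\in Y^*$. The elements $y_i^*$ and $y_{i+1}^*$ lie outside $D_i\vee C^*$ and are interalgebraic over it, hence over $C^*$. So $y_0^*$ and $y_m^*$ are interalgebraic over $C^*$. Therefore $y_0$ and $y_m$ are interalgebraic over $C\vee C^*$, and one more use of Lemma~\ref{lem:double} finishes the proof.
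\end{proof}

\begin{definition}
A \emph{position over $C$} is a position lying in an arc over $C$. A \emph{coordinate over $C$} is a position over $C$ or the germ of a minimal pair $(C,y)$.
\end{definition}

A coordinate over $C$ is not in $C$. It remains a coordinate over every $D\supseteq C$ which does not contain it.

\begin{lemma}\label{lem:descent}
Let $a$ be an imaginary.
\begin{enumerate}
\item The number of coordinates over $D$ lying in $D\vee a$ is bounded independently of $D$.
\item If $C\subseteq D$ and $a\perp_C D$, then all these coordinates lie in $C\vee a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Distinct germs over $D$ are independent over $D$, so at most $\rk(a/\emptyset)$ of them lie in $D\vee a$. Now let $z_1,\dots,z_n\in D\vee a$ be distinct positions over $D$. By~\eqref{eq:separate} we may assume that they lie in disjoint arcs $I_i$ over $D$. The group $G_D\cap G_a$ preserves the order of $I_i$, so it fixes $z_i$. This gives an equivariant map from the type of $a$ over $D$ to $\prod I_i$, whose image is dense by Lemma~\ref{lem:product}. Picking $m$ elements in each skeleton, we obtain $(m+1)^n$ types in the sort of $a$ over $O(m)$ elements of $M$. Polynomial type growth bounds $n$.

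(2) Suppose that $z\in(D\vee a)\setminus(C\vee a)$ is a coordinate over $D$. Take many $G_{C\vee a}$-conjugates $(D_i,z_i)$ of $(D,z)$, independent over $C\vee a$. The $z_i$ are distinct. The join $D^*$ of the $D_i$ is independent from $a$ over $C$, so $(D_i\vee a)\cap D^*=D_i$. Hence every $z_i$ is a coordinate over $D^*$, contrary to~(1).
\end{proof}

The next lemma says that once all positions of an element of rank one are accounted for, only a bounded amount of information is left.

Let $X$ be a $C$-definable set of rank one. Let $z_i\colon X\to I_i$, $1\leq i\leq n$, be $G_C$-equivariant maps to pairwise disjoint arcs over $C$. We say that $x$ is \emph{over} a box $U$ if $\bar z(x)\in U$. A set $Y\subseteq X$ is \emph{thick in $U$} if it has infinitely many elements over every sub-box of $U$. We allow $n=0$, in which case there is just one box and thick means infinite.

For $D\supseteq C$, a \emph{$D$-cell} is a product of arcs over $D$ contained in the $I_i$. Each $z_i(x)$ is interalgebraic with $x$ over $C$. So by Lemma~\ref{lem:product}, the type over $D$ of any $x\in X\setminus D$ is thick in the $D$-cell containing $\bar z(x)$.

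\begin{lemma}\label{lem:atoms}
Suppose that for all $x\in X$ and $D\supseteq C$, the set $D\vee x$ contains at most $n$ positions over $D$. Then there is a bound on the number of pairwise disjoint definable subsets of $X$ that are thick in a common box.
\end{lemma}
\begin{proof}
Let $K$ bound the number of types in $X$ over the closure of $C$ and any $2n$ elements of the skeletons. Let $Y_1,\dots,Y_k$ be disjoint definable sets thick in a box $U$. We show that $k\leq K$. Choose one formula $\varphi(x,y)$ of which all the $Y_j$ are instances.

\begin{claim*}
There is a bound on the length $r$ of ladders, that is, of sequences of parameters $b_j$ and sets $X_i\subseteq X$ $(i,j<r)$, all thick in a common box, such that $\varphi(x,b_j)\iff i<j$ for $x\in X_i$.
\end{claim*}
Otherwise $\varphi$ and the $n$ formulas $z_i(x)<y$ satisfy the hypothesis of Fact~\ref{fact:simon} with $m=n+1$. Let the resulting set $X_0$ and its quasi-orders be definable over $D\supseteq C$. One of the finitely many types $Y\subseteq X_0$ over $D$ still embeds all finite sets with $n+1$ linear orders. For if each type omitted one such structure, then $X_0$ would omit their lexicographic product.

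Each quasi-order gives a quotient of $Y$ which is the skeleton of an arc over $D$. So each $x\in Y$ determines $n+1$ positions over $D$ in $D\vee x$. If two of them were equal, the corresponding quasi-orders would be equal or opposite on $Y$. Hence they are distinct, contrary to the hypothesis.
\claimdone

For a definable $Y$ thick in a box $V$, let $\rho(Y,V)$ be the greatest depth of a full binary tree of instances of $\varphi$ whose branches all cut from $Y$ sets thick in one common sub-box of $V$. This number is finite. Indeed, given such a tree, let $D$ contain all the parameters and shrink the sub-box into a $D$-cell. Each branch then contains a type over $D$ thick in that cell. In any binary relation, a deep enough tree yields a long ladder~\cite[Lemma~6.7.9]{Hodges}. We apply this to the relation between these types and the parameters.

A \emph{$\varphi$-set} is a Boolean combination of instances of $\varphi$ in $X$. Call it \emph{atomic in $V$} if it is thick in $V$ and no instance of $\varphi$ splits it into two sets thick in a common sub-box. By passing to types as above, no $\varphi$-set can then split it in this way either.

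Choose a $\varphi$-set $Y\subseteq Y_1$ thick in a box $V\subseteq U$ with $\rho(Y,V)$ least. Then $Y$ is atomic in $V$. Otherwise we could find trees of depth $\rho(Y,V)$ for the two halves, one after the other in nested sub-boxes, and combine them into a deeper tree. Treating $Y_2,\dots,Y_k$ in turn, we may assume that every $Y_j$ is atomic in $U$.

Let the $Y_j$ be definable over $E\supseteq C$. Shrink $U$ so that it lies in an $E$-cell and its $2n$ endpoints are skeleton elements independent over $E$. Let $D$ be the closure of $C$ and these endpoints. Then $D\perp_C E$, and $G_D$ preserves $U$. Let $Y_j'$ be the part of $Y_j$ over $U$.

\begin{claim*}
Every $G_D$-conjugate of $Y_j'$ differs from $Y_j'$ by a finite set.
\end{claim*}
Let $e\in D\vee E$ be the class of $Y_j'$ modulo finite differences. Pick $x\in Y_j'\setminus(D\vee E)$ and $g\in G_{D\vee x}$ with $gE\perp_{D\vee x}E$. Since $x\perp_D E$, we have $gE\perp_D E\vee x$. It follows that $x\notin E\vee gE$ and $gE\perp_C E$.

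The sides of $U$ contain no position from $E$, and hence none from $gE$. By Lemma~\ref{lem:descent}(2) they contain none from $E\vee gE$. So $U$ lies in one $(E\vee gE)$-cell, and a set definable over $E\vee gE$ with infinitely many elements over $U$ is thick in $U$. The type of $x$ shows that $Y_j\cap gY_j$ is thick in $U$. Both $Y_j$ and $gY_j$ are atomic, so $Y_j'$ and $gY_j'$ differ by a finite set. Thus $e=ge\in(D\vee E)\cap(D\vee gE)=D$.
\claimdone

Pick $x_j\in Y_j'\setminus(D\vee E)$ for each $j$. Suppose that $gx_i=x_j$ for some $g\in G_D$. We may arrange that $gE\perp_{D\vee x_j}E$, and then $x_j\notin D\vee E\vee gE$ as above. The finite set $gY_i'\setminus Y_i'$ lies inside this closed set. So $x_j\in Y_i'$ and $i=j$. Hence the $x_j$ have distinct types over $D$, and $k\leq K$.
\end{proof}

\begin{proposition}\label{prop:prime}
\leavevmode
\begin{enumerate}
\item If $C\subsetneq A$ are closed, there is a coordinate $z\in A$ with $\rk(z/C)=1$.
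\item If $A,B$ are closed and $z\in A\vee B$ is a coordinate, then $z\in A$ or $z\in B$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take $D\supseteq C$ with $A\perp_C D$ and $y\in D\vee A$ of rank one over $D$. Let $X$ be the type of $y$ over $D$. We claim that for some $x\in X$ and $E\supseteq D$, the set $E\vee x$ contains a coordinate $z$ over $E$. If no position does this, Lemma~\ref{lem:atoms} applies with $n=0$. Any member of a largest family of disjoint infinite definable subsets of $X$ then yields a minimal pair $(E,x)$, and we take its germ.

After conjugating, we may assume that $x=y$ and $E\perp_{D\vee y}A$. Since $y\notin E$, this gives $A\perp_C E$. By Lemma~\ref{lem:descent}(2) we have $z\in A$, and so $\rk(z/C)=\rk(z/E)=1$.

(2) Let $z$ be a coordinate over $C$. We may assume that neither $A$ nor $B$ is $\acl(\emptyset)$. By~(1), each of them is reached from $\acl(\emptyset)$ by a chain of extensions of rank one. Join the terms of the first chain to $C$ one at a time, and then those of the second. At some step we pass from a set $D\not\ni z$ to $D\vee A''\ni z$, where $A'\subsetneq A''$ are consecutive terms of one chain and $A'\subseteq D$. Since $\rk(A''/A')=1$ and $A''\not\subseteq D$, we have $A''\perp_{A'}D$. Lemma~\ref{lem:descent}(2) gives $z\in A''$.
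\end{proof}

We refer to part~(2) as \emph{primeness}.

\section{Points and lines}\label{sec:lines}

\noindent
A \emph{point} is a closed set of the form $\acl(z)$, where $z$ is a coordinate. If $p$ is a point and $\rk(p/C)=1$, then by primeness $p$ is the only point inside $C\vee p$ which is not inside $C$. By Proposition~\ref{prop:prime}(1), every closed set $A$ therefore contains exactly $\rk(A/\emptyset)$ points and is their join.

Let $p_-$ be the join of the points properly inside a point $p$. By primeness it is the largest proper closed subset of $p$, and so $\rk(p/p_-)=1$.

Only finitely many positions generate $p$. Indeed, by primeness any finite number of them are positions over one common closed set, and Lemma~\ref{lem:descent}(1) applies. So the set $W(D)$ of positions in a closed set $D$ is finite, and $W(D\vee E)=W(D)\cup W(E)$.

\begin{lemma}
The space $\LL$ is Hausdorff.
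\end{lemma}
\begin{proof}
Let $s\neq t$. After possibly exchanging them, we can find an arc $I\ni t$ over some $C\not\ni s$. This is automatic if one of them is not a position, or if $\acl(s)=\acl(t)$. Otherwise we may assume that $s\notin\acl(t)$, and we conjugate $C$ over $\acl(t)$ to be independent from $s$.

By primeness, $s$ lies in an arc $J$ over some $D\supseteq C$. Up to a finite set, $I$ is a union of arcs over $D$. So either $J\subseteq I$ or $J\cap I=\emptyset$. In both cases $s$ and $t$ have disjoint neighborhoods.
\end{proof}

There are only countably many arcs, so $\LL$ is a one-dimensional manifold. We call its connected components \emph{lines}. Each line is homeomorphic to $\mathbb R$ or to a circle.

A line containing an arc over $C$ is an imaginary in $C$. If a position $z$ on a line $\ell$ generates the point $p$, then $\ell\in p$. Also $\ell$ belongs to a closed set which omits $z$. Hence $\ell\in p_-$.

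For lines $\ell_1,\dots,\ell_n\in D$, possibly with repetitions, put
\[\mathrm{Conf}(D)=\Bigl\{\bar t\in\prod\nolimits_i\bigl(\ell_i\setminus W(D)\bigr) : t_i\neq t_j\text{ for }i\neq j\Bigr\}.\]

\begin{lemma}\label{lem:slide}
The $G_D$-orbit of any $\bar t\in\mathrm{Conf}(D)$ is dense in the connected component of $\bar t$.
\end{lemma}
\begin{proof}
It suffices to show that the orbit of every $\bar t$ is dense in a neighborhood of $\bar t$, for then every closed invariant subset of $\mathrm{Conf}(D)$ is open. By~\eqref{eq:separate} and Lemma~\ref{lem:product}, it is enough to find $E\supseteq D$ such that every $t_i$ lies in an arc over $E$. For $n=1$ this follows from primeness.

In general, fix $i$ and let $J$ be the component of $t_i$ in $\ell_i\setminus W(D)$. There are finitely many such components, so $J$ and its orientations belong to $D$. Choose a position $y\in J$ for which $p=\acl(y)$ has least rank. After conjugating over $D$, we may assume that $E_i=D\vee p$ contains none of $t_1,\dots,t_n$.

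By the choice of $y$, the set $D\vee p_-$ has no position in $J$. By the case $n=1$, the conjugates of $y$ over $D\vee p_-$ are dense in $J$. The component $J'$ of $t_i$ in $J\setminus W(E_i)$ is an interval, because $y\in W(E_i)$. It contains one of these conjugates, say $y'$, and $\rk(y'/E_i)=1$. Again by the case $n=1$, the type of $y'$ over $E_i$ is dense in $J'$. So $J'$ is an arc over $E_i$. By primeness, the join $E$ of all the $E_i$ contains no $t_j$, and it is as required.
\end{proof}

\section{A grid of rationals}\label{sec:grid}

\noindent
We now place a copy of the rationals on every line. The elements of $M$ determined by any dense linear suborder of this grid will already contain a copy of $M$.

\begin{theorem}\label{thm:grid}
There are functions $f_1,\dots,f_s\colon\Q^d\to M$ such that the sets $M[F]=\bigcup_i f_i[F^d]$ have the following properties.
\begin{enumerate}
\item If $F\subseteq\Q$ is order isomorphic to $\Q$, then $M[F]$ contains the image of an elementary embedding $M\to M$.
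\item For every finite $A\subseteq M$ there is $N$ such that $M[F]$ contains a conjugate of $A$ whenever $F\subseteq\Q$ has at least $N$ elements.
\end{enumerate}
\end{theorem}
\begin{proof}
On each line $\ell$ fix pairwise disjoint open intervals $\ell(q)$, $q\in\Q$, arranged in the order of $\Q$. If $\ell$ is a circle, place them inside a proper interval.

Call a closed set \emph{small} if it is contained in $\acl(m)$ for some $m\in M$. A \emph{flag} is a tuple $x=(p,z_1,\dots,z_n)$, where $p$ is a small point and $\bar z$ lists the positions generating $p$ without repetition. There are finitely many $G$-orbits of small closed sets and of flags.

Let $\Omega$ be the type of such a flag $x$ over $b=p_-$, and let $\ell_i\in b$ be the line of $z_i$. A \emph{box for $\Omega$} is a product of pairwise disjoint open intervals $U_i\subseteq\ell_i$. Thickness is defined as before.

\begin{claim*}
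There is $K$ such that no $\Omega$ has more than $K$ pairwise disjoint definable subsets thick in a common box.
\end{claim*}
By primeness and~\eqref{eq:separate}, the $z_i$ lie in disjoint arcs $I_i$ over some $C\supseteq b$ with $p\not\subseteq C$. Let $X$ be the part of $\Omega$ over $\prod I_i$. Suppose that $D\supseteq C$ and that $x'\in X$ has point $p'$. By primeness, every position over $D$ in $D\vee x'$ lies in $p'\setminus b$, so it generates $p'$. Hence Lemma~\ref{lem:atoms} applies to $X$. Any box in which $\Omega$ is thick has a sub-box that $G_b$ moves into $\prod I_i$, so the same bound holds in every box. Finally, there are only finitely many $\Omega$ up to conjugacy.
\claimdone

\emph{Representatives.} Consider each $\Omega$ and each $\bar q\in\Q^n$ such that $U=\prod\ell_i(q_i)$ is a box in which $\Omega$ is thick. Choose a sub-box $V\subseteq U$ and disjoint definable sets $Y_1,\dots,Y_k\subseteq\Omega$ thick in $V$, with $k\leq K$ as large as possible. Let them be definable over $E\supseteq b$, and shrink $V$ so that its sides avoid $W(E)$. For $j\leq k$ and $q\in\Q$ choose a flag
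\[x(\Omega,\bar q,j,q)\in Y_j\]
over $V$, in such a way that the points of these flags are distinct and not contained in $E$. We call these flags \emph{representatives}.

\begin{claim*}
Let $D\supseteq b$ have no position in the sides of $U$, and let $X\subseteq\Omega$ be a type over $D$ which is thick in $U$. Then for some $j$ we have $x(\Omega,\bar q,j,q)\in X$ for all but at most $\rk(D/\emptyset)$ values of $q$.
\end{claim*}
The sides of $V$ avoid $W(D\vee E)$. By Lemma~\ref{lem:slide}, every flag in $\Omega\setminus(D\vee E)$ over $V$ has a type over $D\vee E$ which is thick in $V$. By the choice of $k$ there are at most $k$ such types. Hence there is exactly one in each $Y_j$, and there are no others. The set $X$ contains one of them, say the one in $Y_j$. By primeness, this type contains every $x(\Omega,\bar q,j,q)$ whose point is not inside $D$.
\claimdone

\emph{The functions.} For $F\subseteq\Q$, let $P(F)$ be the least set of points with the following closure property. If all points of $b$ belong to $P(F)$, if $\Omega$ is a type of flags over $b$ as above, and if $q$ and all $q_i$ are in $F$, then the point of each representative $x(\Omega,\bar q,j,q)$ belongs to $P(F)$.

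A point of $P(F)$ is thus named by names for the points below it, one of boundedly many types $\Omega$, a number $j\leq K$, and boundedly many elements of $F$. The ranks of small closed sets are bounded, so these names have bounded depth and size. Also, $\acl(m)\cap M$ has bounded size for $m\in M$. Treating the rationals in a name as variables, we obtain finitely many functions $f_i\colon\Q^d\to M$ with the following property for every nonempty $F$:
\[\text{if all points of $\acl(m)$ belong to $P(F)$, then $m\in M[F]$.}\]
Where a name is undefined, the value of the function is arbitrary.

\emph{The embedding.} Let $F$ be order isomorphic to $\Q$. Call a closed set $D$ \emph{good} if all its points belong to $P(F)$, each of its positions lies in an interval $\ell(q)$ with $q\in F$, and no two of its positions lie in the same interval. The set $\acl(\emptyset)$ is good.

\begin{claim*}
If $D$ is good and $p\not\subseteq D$ is a small point with $p_-\subseteq D$, then $D\vee gp$ is good for some $g\in G_D$.
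\end{claim*}
Extend $p$ to a flag $x=(p,\bar z)$. Let $\Omega$ and $X$ be its types over $p_-$ and over $D$. We have $\bar z\in\mathrm{Conf}(D)$.

Each component $J$ of each $\ell_i\setminus W(D)$ contains infinitely many of the intervals $\ell_i(q)$ with $q\in F$. This is because $F$ is dense without endpoints and the positions of $D$ occupy distinct intervals. Assign to those $z_i$ which lie in $J$ distinct such intervals $\ell_i(q_i)\subseteq J$, keeping their linear order, or their cyclic order if $J$ is a circle. The configurations in $J$ with a given linear or cyclic order form a connected set. So the box $\prod\ell_i(q_i)$ lies in the component of $\bar z$ in $\mathrm{Conf}(D)$.

By Lemma~\ref{lem:slide}, $X$ is thick in this box. If $n=0$, this just says that $X$ is infinite. By the previous claim, $X$ contains a representative $gx=x(\Omega,\bar q,j,q)$ with $q\in F$. The only new point of $D\vee gp$ is $gp\in P(F)$, and its positions lie in the previously unoccupied intervals $\ell_i(q_i)$.
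\claimdone

Enumerate the small points so that each comes after the points inside it, and let $D_k$ be the join of the first $k$. The last claim gives $g_k\in G$ such that $g_kD_k$ is good and $g_{k+1}$ agrees with $g_k$ on $D_k$. Every $m\in M$ lies in some $D_k$. So the $g_k$ converge on $M$ to an elementary embedding into $M[F]$. This proves~(1).

For~(2), only a fixed number of steps is needed, and each step occupies a bounded number of intervals. If $F$ is finite, choose the $q_i$ at each step so that they divide the relevant gap of $F$ into nearly equal parts. Then all gaps on all lines stay large enough, provided that $F$ is large. A large $F$ also leaves a choice for the index $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By the theorem of Laver and Devlin~\cite{Devlin}, every finite coloring of the $r$-element subsets of $\Q$ takes at most $\tan^{(2r-1)}(0)\leq(2r-1)!$ values on some copy of $\Q$.

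Let $\chi$ be a finite coloring of $\binom MA$, where $|A|=n$. Fix indices $i_1,\dots,i_n\leq s$ and an order type of $nd$-tuples of rationals, with repetitions allowed. Color each tuple $(\bar q_1,\dots,\bar q_n)$ of this order type by
\[\chi\bigl(\{f_{i_1}(\bar q_1),\dots,f_{i_n}(\bar q_n)\}\bigr),\]
using an extra color when this set is not a copy of $A$. This gives at most $s^n(nd)^{nd}$ colorings, each of the subsets of $\Q$ of some size at most $nd$. Applying the Laver--Devlin theorem to them in turn, we find a copy $F$ of $\Q$ such that $\chi$ takes at most $s^n(nd)^{nd}(2nd)!$ values inside $M[F]$. By Theorem~\ref{thm:grid}, $M[F]$ contains a copy of $M$.
\end{proof}

\section{The oscillation on trees}\label{sec:osc}

\noindent
The coloring in~\cite{CEW} counts how two branches take turns in changing rays. In a general structure we cannot prevent unwanted changes from occurring, so we count only the steps of a walk which jumps over them. The method of oscillation is due to Todorčević~\cite{Todorcevic}; see~\cite{HKTZ} for another application to big Ramsey degrees. This section does not use NIP.

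\begin{theorem}\label{thm:osc}
Let $M$ be a countable $\omega$-categorical structure with quantifier elimination. If $M$ has a definable tree, then some finite substructure has infinite big Ramsey degree.
\end{theorem}
\begin{proof}
Fix $k$ with $\rk M^k=\infty$. Call $S\subseteq M^k$ \emph{large} if $\rk S=\infty$. A finite union of sets which are not large is not large. For every large $S$ there is a \emph{live} fan, meaning a fan with infinitely many members $Y$ such that $S\cap Y$ is large. Self-embeddings of $M$ are elementary, so they carry fans to fans. Hence $N^k$ is large for every $N\in\binom MM$.

Enumerate the fans in $M^k$ as $\mathcal Y_0,\mathcal Y_1,\dots$. Give the definable subsets $Y$ of $M^k$ distinct indices $|Y|\in\omega$, and likewise give the tuples $x\in M^k$ distinct indices $|x|\in\omega$. For $x,y,w\in M^k$ and $i\in\omega$, let $F_{x,y,w}(i)$ be the maximum of $i+1$ and all numbers $|Y|\leq|w|$ such that $Y\in\mathcal Y_0\cup\dots\cup\mathcal Y_i$ contains $x$ or $y$. Let $\chi(x,y,u,z,w)$ be the number of iterations of $F_{x,y,w}$ needed to get from $|u|$ to a number greater than $|z|$.

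\begin{claim*}
For every $N\in\binom MM$, the coloring $\chi$ takes all positive values on $(N^k)^5$.
\end{claim*}
Call a large set $S$ \emph{$i$-settled} if for every $Y\in\mathcal Y_0\cup\dots\cup\mathcal Y_i$, either $S\subseteq Y$ or $S\cap Y$ is not large. By $\omega$-categoricity, a tuple lies in boundedly many such $Y$. So every large set has an $i$-settled large subset.

We construct numbers $k_0<k_1<\dots$ while shrinking two large sets $S,T\subseteq N^k$. At the start of stage $i$, some fan $\mathcal Y_j$ with $j\leq k_i$ will be live for $S$. Begin with $S=T=N^k$ and $k_0=|u|$, where $u\in N^k$ has a large enough index.

At stage $i$, first shrink $T$ to be $k_i$-settled, and let $\mathcal Y_{j'}$ be live for the new $T$. Pick $z_i\in N^k$ with $|z_i|\geq k_i$. Choose $Y\in\mathcal Y_j$ with $S\cap Y$ large and $|Y|>\max(j',|z_i|)$. Shrink $S$ to a $k_i$-settled large subset of $S\cap Y$. Let $k_{i+1}$ be the greatest index of a member of $\mathcal Y_0\cup\dots\cup\mathcal Y_{k_i}$ which contains $S$ or $T$. Then $k_{i+1}>\max(j',|z_i|)$. Exchange the roles of $S$ and $T$ and continue.

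After stage $n$, pick $w\in N^k$ with $|w|\geq k_{n+1}$. Only finitely many definable sets have index at most $|w|$. So we can choose $x\in S$ lying in no $Y\in\mathcal Y_0\cup\dots\cup\mathcal Y_{k_n}$ with $|Y|\leq|w|$, except for those which contain $S$. Choose $y\in T$ in the same way.

Let $i\leq n$. A member of $\mathcal Y_0\cup\dots\cup\mathcal Y_{k_i}$ which contains one of the two final sets already contained the corresponding set at the end of stage $i$, since that set was $k_i$-settled. Hence $F_{x,y,w}(k_i)=k_{i+1}$. As $k_n\leq|z_n|<k_{n+1}$, we get $\chi(x,y,u,z_n,w)=n+1$.
\claimdone

The $5k$-tuples generate finitely many finite substructures up to isomorphism. If all of them had finite big Ramsey degree, there would be a number $t$ such that every finite coloring of $M^{5k}$ takes at most $t$ values on some copy of $M$. The coloring $\chi$ modulo $t+1$ contradicts this.
\end{proof}

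\section{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:osc} gives (1)$\Rightarrow$(2).

The implication (2)$\Rightarrow$(3) follows from the finiteness of rank proved in~\cite{OS}. We include a short argument. By~(2) all ranks are ordinals, so thorn-independence is symmetric and is detected by the rank~\cite{Onshuus}. Given $a\in M$ and a finite tuple $c$, take a $c$-indiscernible sequence $(a_i)$ of conjugates of $a$ over $c$ which is independent over $c$. The ordinals $\rk(c/a_{<i})$ are eventually constant. So for large $i$, symmetry gives
\[\rk(a_i/a_{<i})=\rk(a_i/c\,a_{<i})=\rk(a/c).\]
The left side depends only on the type of the sequence, and a finitely homogeneous structure has finitely many types of indiscernible sequences of elements. Thus the definable subsets of $M$ have only finitely many ranks. These ranks form an initial segment of the ordinals, so $\rk M$ is finite.

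For (3)$\Rightarrow$(4), apply Ramsey's theorem and compactness to the functions of Theorem~\ref{thm:grid}. We obtain $f'_1,\dots,f'_s\colon\Q^d\to M$ such that the type of any tuple of values depends only on the functions used and on the order type of the arguments. Moreover, the values of the $f'_i$ on any finite subset of $\Q$ are conjugate to the values of the $f_i$ on some set of the same size. The substructure $N\subseteq M$ formed by all values of the $f'_i$ is interpretable in $(\Q,<)$. By Theorem~\ref{thm:grid}(2) it has the same age as $M$. Since $N$ is $\omega$-categorical, $M$ embeds into $N$ by compactness.

For (4)$\Rightarrow$(1), let $N$ be interpretable in $(\Q,<)$. Every self-embedding of $(\Q,<)$ is elementary, so it induces a self-embedding of $N$. The argument in the proof of Theorem~\ref{thm:upper} therefore shows that $N$ has finite big Ramsey degrees. Bi-embeddable structures have the same big Ramsey degrees.
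\end{proof}

Structures homogeneous in a finite binary language have finite rank \cite[Lemma~7.1]{rankone}, so they always fall on the positive side.

\begin{corollary}
Every NIP structure homogeneous in a finite binary relational language has finite big Ramsey degrees. It is interdefinable with the model-complete core of a structure interpretable in $(\Q,<)$.
\end{corollary}
\begin{proof}
Add inequality and the complements of the basic relations to the language. The resulting homogeneous structure is a model-complete core, and Theorem~\ref{thm:main} applies to it.
\end{proof}

The second assertion answers a question of Bodirsky, Bodor and Marimon~\cite{BBM}. We do not know whether a finitely homogeneous NIP structure with a definable tree must interpret a densely branching meet-tree. If it must, then condition~(2) of Theorem~\ref{thm:main} can be stated in terms of pseudotrees alone.

\end{document}
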